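\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\ }{\hfill$\diamondsuit$\par\smallskip}
\newcommand{\sm}{\setminus}
\newcommand{\vph}{\varphi}
\newcommand{\ch}{\mathrm{ch}}

\title{Near-bipartite Graphs up to Density $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph is near-bipartite if deleting some independent set leaves a forest. Cranston and Yancey showed that, with finitely many exceptions, an $n$-vertex graph that is critical for this property has more than $3n/2$ edges, and more than $8n/5$ edges if it is simple. Call a nonempty vertex set $W$ dense if it spans more than $\frac53(|W|-1)$ edges. We prove that a critical multigraph with at most $t$ disjoint dense sets has at least $\frac13\min\{5n-2,\,5n+3-t\}$ edges. The two earlier bounds are the first terms of an infinite sequence of sharp bounds that follow from this one. In particular, every multigraph of fractional arboricity at most $5/3$ is near-bipartite. This is best possible, and it implies the theorem of Borodin and Glebov on planar graphs of girth at least 5.
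\end{abstract}

\section{Introduction}

An \emph{nb-coloring} of a loopless multigraph $G$ splits $V(G)$ into an independent set $I$ and a set $F$ inducing a forest, where two parallel edges count as a cycle. If such a coloring exists, then $G$ is \emph{near-bipartite}. A minimal multigraph with no nb-coloring is \emph{nb-critical}. Cranston and Yancey~\cite{CY} found the least possible edge-density of large nb-critical graphs: it is $3/2$ for multigraphs and $8/5$ for simple graphs. Their extremal examples are tiled by small dense subgraphs. We show that many disjoint dense subgraphs are needed to get below density $5/3$, and we determine how much each one can save.

For $W\subseteq V(G)$, let $e(W)$ be the number of edges inside $W$, and let
$$p(W)=5|W|-3e(W).$$
A nonempty set $W$ is \emph{dense} if $p(W)\le 4$. Let $t(W)$ be the maximum number of pairwise disjoint dense subsets of $W$. A \emph{precoloring} is a pair of disjoint vertex sets $I_p,F_p$, and it \emph{extends} if some nb-coloring has $I_p\subseteq I$ and $F_p\subseteq F$. Writing $U_p$ for the set of remaining vertices, we define the \emph{potential}
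$$\hat\rho(W)=5|W\cap U_p|+2|W\cap F_p|-3e(W)-t(W\sm I_p).$$

\begin{main}
Let $G$ be a multigraph with precoloring $I_p,F_p$. If $\hat\rho(W)\ge -2$ for all $W\subseteq V(G)$, and $G$ has no nb-critical subgraph $H$ with $3|E(H)|\ge 5|V(H)|-2$, then the precoloring extends.
\end{main}

The main theorem of~\cite{CY} has the same conclusion under either of the following hypotheses.
\begin{enumerate}[(A)]
\item Every $W$ satisfies $3|W\cap U_p|+|W\cap F_p|-2e(W)\ge -1$, and $G$ contains neither $K_4$ nor the Moser spindle.
\item $G$ is simple, every $W$ satisfies $8|W\cap U_p|+3|W\cap F_p|-5e(W)\ge -4$, and $G$ contains no member of a certain finite family of nb-critical graphs, which includes $K_4$.
\end{enumerate}
Each of these implies that $\hat\rho\ge-2$, and leaves only finitely many candidates for $H$; see Section~\ref{sec-pot}. So the Main Theorem contains both density results. We do not reprove the description in~\cite{CY} of the finitely many exceptions, and, unlike~\cite{CY}, we give no polynomial-time algorithm.

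To our knowledge, (A) and (B) have remained the strongest density conditions for near-bipartiteness. Later work treats forests with small components~\cite{CY2} and partitions into two restricted forests~\cite{CKY}. The partition theorems for maximum average degree of Nadara and Smulewicz~\cite{NS} and of Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{G+} give an nb-coloring only below density $3/2$. On the other hand, two known results point to $5/3$. Borodin and Glebov~\cite{BG} showed that planar graphs of girth at least 5 are near-bipartite (see also~\cite{KT}), and these graphs can have density arbitrarily close to $5/3$. Also, Kostochka and Yancey~\cite{KY,KY4} showed that an $n$-vertex 4-critical graph has at least $(5n-2)/3$ edges. We obtain this same bound for all nb-critical graphs with at most five disjoint dense sets.

\begin{theorem}\label{thm-crit}
If $G$ is an nb-critical multigraph with $n$ vertices and $t=t(V(G))$, then
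$$|E(G)|\ge \min\left\{\frac{5n-2}{3},\ \frac{5n+3-t}{3}\right\}.$$
Each of the two terms gives equality for infinitely many simple graphs.
\end{theorem}

Every dense set has at least 2 vertices, and in a simple graph without $K_4$ it has at least 5. So the cases $g=2$ and $g=5$ of our next theorem give the densities $3/2$ and $8/5$. The sequence of sharp densities continues $13/8,\ 18/11,\ 23/14,\ldots$

\begin{theorem}\label{thm-g}
Fix $g\ge2$, and let $G$ be a multigraph in which every dense set has at least $g$ vertices. If
\begin{equation}\label{eq-g}
e(W)<\frac{5g-1}{3g}|W|+1\qquad\text{for all }W\subseteq V(G),
\end{equation}
and $G$ has no nb-critical subgraph with fewer than $5g$ vertices, then $G$ is near-bipartite. When $g\equiv2\pmod 3$, allowing equality in~\eqref{eq-g} admits infinitely many nb-critical graphs.
\end{theorem}

In the limit, no forbidden subgraphs remain.

\begin{corollary}\label{cor-arb}
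If $3e(W)\le 5|W|-5$ for every nonempty $W\subseteq V(G)$, that is, if $G$ has fractional arboricity at most $5/3$, then $G$ is near-bipartite. In contrast, infinitely many simple nb-critical graphs satisfy $3e(W)\le5|W|-4$ for every nonempty $W$.
\end{corollary}

By Euler's formula, Corollary~\ref{cor-arb} applies to every graph of girth at least 5 in the plane or the projective plane. Thus the theorem of Borodin and Glebov follows from sparsity alone.

\subsection{Proof Outline}

We use the potential method of~\cite{KY,KY4}. From~\cite{CY} we take the device of collapsing a colored set to two precolored vertices, which we call roots. Subtracting a packing number from the potential is an idea used for proper coloring by Liu and Postle~\cite{LP} and by Postle~\cite{P}. For the induction we pass to hypergraphs, where an edge forbids its vertices from being all in $I$, or all in one tree of $F$. We then study a minimal counterexample in three steps.

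First we prove a gap lemma (Lemma~\ref{gap2}). We attach a set violating it to several small test hypergraphs, and apply induction to each. This shows that the set can be replaced by a single edge or a single vertex.

Next we contract sets of small potential, forming a quotient $Q$ in which dense sets no longer interfere. We show that $Q$ is an ordinary multigraph.

Finally, we delete a vertex of degree 3 and identify two of its neighbors, as in~\cite{KY4,CY}. This reduction must fail, and each failure yields a subgraph of $Q$ with potential exactly 6. A discharging argument, which uses a congruence modulo 5, shows that these subgraphs force $Q$ to have too many edges.

\section{Preliminaries}

Section~\ref{sec-sharp} gives the sharpness examples, and Section~\ref{sec-pot} compares our potential with those in~\cite{CY}. Section~\ref{sec-def} states the hypergraph theorem that we actually prove, and derives from it the results above.

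\subsection{Sparse nb-critical Graphs}\label{sec-sharp}

Our examples generalize those in~\cite[Section 2.1]{CY}. A \emph{diamond} is $K_4$ minus an edge, and its two nonadjacent vertices are its \emph{tips}. In any nb-coloring the tips are both in $I$, or are joined in the diamond by a path in $F$.

Let $g=3j+2$. A \emph{gadget} consists of a chain of $j$ diamonds, with consecutive diamonds sharing a tip, together with a vertex $w$ joined to the two end tips $u$ and $v$. (If $j=0$, then it is a double edge $uw$.) Every nb-coloring of the gadget puts exactly one of $u,w$ in $I$, and both choices occur. The gadget has $g$ vertices and $p=4$. No proper subset $W$ is dense. Indeed, if $W$ omits $w$ or a tip, then each block induced by $W$ is a subgraph of a diamond. Otherwise, each diamond that loses a vertex raises $p$ by at least 4.

Fix $\ell\ge\max\{4,g\}$. Take $2\ell-1$ disjoint gadgets, with vertices $u_i,w_i$ as above. Add as \emph{links} the edges $w_iu_{i+1}$ for $1\le i<2\ell-1$, as well as $u_1u_\ell$ and $w_\ell w_{2\ell-1}$. In an nb-coloring, $u_i\in F$ implies $w_i\in I$, and so $u_{i+1}\in F$. One of $u_1,u_\ell$ is in $F$, so $u_\ell\in F$. But now $w_\ell,w_{2\ell-1}\in I$. Hence the graph is not near-bipartite.

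Contracting the gadgets yields two $\ell$-cycles sharing a vertex. Thus any set of fewer than $\ell$ gadgets is linked as a forest. We can color such a set from the top of each tree down, giving color $F$ to the vertex at which each gadget is linked to its parent. So our graph has an nb-critical subgraph $H$ with at least $\ell$ vertices.

Suppose $W$ meets $h\ge1$ gadgets and spans $c$ links. Now $c\le h+1$; moreover $c\le h$ if $h<2\ell-1$, and $c\le h-1$ if $h<\ell$. Hence $p(W)\ge4h-3c\ge4$. If $|W|<g$, then $p(W)\ge 5h-3(h-1)\ge5$. Finally,
$$p(W)-t(W)\ge p(W)-|W|/g\ge 3h-3c\ge-3.$$
This proves the sharpness claims in Theorem~\ref{thm-g} and Corollary~\ref{cor-arb}, and shows that $-2$ cannot be replaced by $-3$ in the Main Theorem. It also shows that $H$ attains the second term in Theorem~\ref{thm-crit}.

For the first term, take a chain of $j\ge1$ diamonds and join its end tips by an edge. This graph has $3j+1$ vertices and $5j+1$ edges, and it is not near-bipartite. By the argument used for gadgets, no proper subgraph has a dense set. So it is nb-critical by Corollary~\ref{cor-arb}.

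\subsection{Potential Functions}\label{sec-pot}

Let $\rho_m$ and $\rho_s$ denote the left sides of the inequalities in (A) and (B). Since $t(X)\le|X|/2$, we always have $\hat\rho\ge\frac32\rho_m$. In a simple graph without $K_4$ we have $t(X)\le|X|/5$, so $\hat\rho\ge\frac35\rho_s$. As $\hat\rho$ is an integer, each of (A) and (B) implies $\hat\rho\ge-2$.

In~\cite{CY}, part (B) also allows ``edge-gadgets'', which act as double edges and contribute $-11$ to $\rho_s$. If we replace these by double edges, and $X$ spans $k$ of them, then $t(X)\le(|X|+3k)/5$. So again $\hat\rho\ge\frac35\rho_s$.

Lastly, $3\rho_m(W)\le2p(W)-|W|$ and $3\rho_s(W)\le5p(W)-|W|$. Thus a subgraph forbidden by the Main Theorem has at most 7 vertices if $\rho_m\ge-1$, and at most 22 vertices if $\rho_s\ge-4$.

\subsection{Definitions and Notation}\label{sec-def}

Fix two symbols $r_I$ and $r_F$, called \emph{roots}; they do not count as vertices. A \emph{rooted hypergraph} $G$ has a finite vertex set $V(G)$ and a multiset of edges. Each edge is a subset of $V(G)\cup\{r_I,r_F\}$ with at least two elements and at most one root. It is a \emph{root edge} if it contains a root. The \emph{degree} of a vertex counts all edges containing it. We form $G-Z$ by deleting the vertex set $Z$ and all edges meeting it. The subgraph $G[Z]$ has vertex set $Z$ and the edges contained in $Z$, so it has no root edges. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\sm\{v\}$.

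A \emph{coloring} of $G$ consists of
\begin{itemize}
\item a partition $I,F$ of $V(G)\cup\{r_I,r_F\}$ with $r_I\in I$, with $r_F\in F$, and with no edge inside $I$, and
\item a choice of a pair of elements from each edge inside $F$, such that these pairs, counted with multiplicity, form a forest on $F$.
\end{itemize}
(The second condition says that the edges inside $F$ form a hyperforest in the sense of Lorea~\cite{L}.) The \emph{trees} of the coloring are the vertex sets of the components of this forest. Its \emph{classes} are $I$ and the trees. Colorings restrict to subgraphs. If $G$ is not colorable, then it stays so when an edge is replaced by a subset. We call $G$ \emph{critical} if it is not colorable but all of its proper subgraphs are.

\begin{lemma}\label{extend}
Let $G$ be a rooted hypergraph.
\begin{enumerate}[(a)]
\item A coloring of $G-e$ extends to $G$ if and only if the edge $e$ is not contained in a class.
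\item If $G$ is critical, then every vertex has degree at least 3.
\item Let $v$ lie in exactly three edges $e_1,e_2,e_3$, and let $a_1\in e_1-v$ and $a_2\in e_2-v$ be distinct. Suppose that either $a_1,a_2$ are vertices in no common edge, or $a_2$ is a root and $a_1$ is a vertex in no root edge. If identifying $a_1$ with $a_2$ in $G-v$ yields a colorable hypergraph, then $G$ is colorable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), color $G-v$, where $v$ has degree at most 2. If no edge $e\ni v$ has $e-v\subseteq I$, then put $v$ in $I$. Otherwise put $v$ in $F$. This satisfies one edge, and (a) handles the other, since $\{v\}$ is a tree.

For (c), undo the identification. We get a coloring of $G-v$ in which $a_1,a_2$ are both in $I$ or are in different trees. In the first case, put $v$ in $F$ and apply (a) to $e_3$. In the second case, put $v$ in $I$ unless $e_3-v\subseteq I$. If $e_3-v\subseteq I$, then put $v$ in $F$, and use the pairs $va_1$ and $va_2$ as needed.
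\end{proof}

We define $e(W)$, $p(W)$, dense sets, and $t(W)$ as before; these ignore root edges. Let $m(W)$ be the number of root edges inside $W\cup\{r_I,r_F\}$, and let
$$\rho(W)=p(W)-3m(W)-t(W).$$
Subscripts indicate the hypergraph when needed, and we abbreviate $p_H(V(H))$ to $p(H)$, and likewise for $t$ and $\rho$. We use the following easy facts without comment. The function $p$ is submodular: $p(X\cup Y)+p(X\cap Y)\le p(X)+p(Y)$. For subgraphs in place of vertex sets, equality holds. If $X$ and $Y$ are disjoint, then $t(X\cup Y)\ge t(X)+t(Y)$. Adding one edge, or one vertex with its edges, raises $t$ by at most 1. Each vertex of a minimal dense set lies in at least two edges inside that set.

An edge \emph{crosses} a partition of $V(G)$ if it is not a root edge and meets at least two parts. A partition with $k$ parts and $c$ crossing edges has \emph{potential} $5k-3c$. We call $G$ \emph{exceptional} if it has no root edges and every partition with at least two parts has potential at most 2. In particular, if $G$ is critical and exceptional, then $p(G)\le2$.

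\begin{theorem}\label{tech}
Every critical rooted hypergraph $G$ is exceptional or satisfies $\rho(G)\le-3$.
\end{theorem}

Applied to multigraphs, this gives Theorem~\ref{thm-crit}, and hence Corollary~\ref{cor-arb}. In the setting of Theorem~\ref{thm-g}, an nb-critical subgraph $H$ with $n$ vertices has $p(H)>n/g-3\ge t(H)-3$. So $H$ is exceptional, and $p(H)\le2$ gives $n<5g$.

For the Main Theorem, note that $I_p$ is independent, since $\hat\rho\ge-2$. Identify all of $I_p$ with $r_I$, and add the edge $\{v,r_I\}$ for each $v\in F_p$. If the precoloring does not extend, then the result has a critical subgraph $H$. Now $\rho(H)\ge\hat\rho(V(H)\cup I_p)\ge-2$, so $H$ is exceptional. Thus $H$ is an nb-critical subgraph of $G$ with $p(H)\le2$, contrary to hypothesis.

\section{Proof of the Main Theorem}

It remains to prove Theorem~\ref{tech}. Order rooted hypergraphs by number of vertices, and then by the sum of their edge sizes. Let $G$ be a smallest counterexample, let $V=V(G)$, and let $n=|V|$. So $G$ is critical, $G$ is not exceptional, and $\rho(V)\ge-2$.

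\subsection{Basic Lemmas}

For $Z\subseteq V$, let $i(Z)$ be the number of edges meeting $Z$, and let
$$\sigma(Z)=5|Z|-3i(Z)-t(Z).$$
Note that $\rho(V)\le\rho(V\sm Z)+\sigma(Z)$. Further, if $Z'\subseteq Z$ and at least $c$ edges meet $Z'$ but not $Z\sm Z'$, then
\begin{equation}\label{eq-split}
\sigma(Z)\le 5|Z'|-3c-t(Z')+\sigma(Z\sm Z').
\end{equation}

Let $\partial Z$ be the set of edges that meet $Z$ but are not contained in $Z$; this includes the root edges meeting $Z$. For $S\subseteq\partial Z$, form $G(Z,S)$ from $G[Z]$ by adding the edge $(e\cap Z)+r_I$ for each $e\in S$, and the edge $(e\cap Z)+r_F$ for each $e\in\partial Z\sm S$. Given a coloring $\vph$ of $G-Z$, let
$$S_\vph=\{e\in\partial Z: e\sm Z\subseteq I\}.$$
A coloring of $G(Z,S_\vph)$ can be \emph{glued} to $\vph$, as follows. If the pair chosen for $e\in\partial Z$ contains $r_F$, then replace $r_F$ by an element of $(e\sm Z)\cap F$. Discard the pairs of edges that meet $I$. No cycle arises, since identifying all trees of $\vph$ with $r_F$ leaves a forest. As $G$ is not colorable, neither is $G(Z,S_\vph)$.

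\begin{lemma}\label{gap1}
Let $Z$ and $W$ be nonempty sets that partition $V$.
\begin{enumerate}[(a)]
\item We have $\sigma(Z)\le-3$, and so $\rho(W)\ge1$.
\item If $\sigma(Z)\ge-4$, then every proper subgraph of every $G(Z,S)$ is colorable.
\item For each $a\in W$, some coloring of $G-Z$ has $a\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be any critical subgraph of any $G(Z,S)$; at least one exists, as we just saw. Now $H$ has a root edge, since otherwise it is a proper subgraph of $G$. So $\rho(H)\le-3$, by minimality. By~\eqref{eq-split}, we have $\sigma(Z)\le\rho(H)+\sigma(Z\sm V(H))$, and (a) follows by induction on $|Z|$. If $H$ omits a vertex or an edge of $G(Z,S)$, then the same computation gives $\sigma(Z)\le-6$. This proves (b).

For (c), add the edge $\{a,r_I\}$ to $G-Z$. A critical subgraph would contain this edge, and would have $\rho\ge1-3$. This contradicts minimality.
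\end{proof}

\begin{lemma}\label{easy}
Every root edge has size 2, each vertex lies in at most one root edge, and $n\ge3$.
\end{lemma}
\begin{proof}
Suppose a root edge has size at least 3, and shrink it to a root edge of size 2. The result has a critical subgraph $H$, which contains the new edge. If $V(H)=V$, then $\rho(H)\ge\rho(V)$. Otherwise $\rho(H)\ge1-3$. In both cases we contradict minimality.

If $n=1$, then $\rho(V)\le5-9$. So $n\ge2$, and Lemma~\ref{gap1}(a) gives the second statement. If $n=2$, then at least two edges join the two vertices, so $t(V)=1$. Since $\rho(V)\ge-2$, there are at most three edges in all. As both degrees are at least 3, there are exactly three edges, and none is a root edge. But now $G$ is exceptional.
\end{proof}

\subsection{A Stronger Gap Lemma}

\begin{lemma}\label{gap2}
If $2\le|Z|\le n-2$, then $\sigma(Z)\le-5$.
\end{lemma}
\begin{proof}
Let $Z$ be a smallest counterexample, and let $W=V\sm Z$. Since all degrees are at least 3,
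\begin{equation}\label{eq-min}
\sigma(Z')\le-4\qquad\text{whenever }\emptyset\ne Z'\subsetneq Z.
\end{equation}
For disjoint $S,T\subseteq\partial Z$ with $T\neq\emptyset$, form $G(Z,S,T)$ from $G(Z,S)$ as follows. Add a new vertex $w$, use $w$ in place of $r_F$ in the edges coming from $T$, and add the edge $\{w,r_I\}$. This hypergraph has fewer than $n$ vertices. Let $J$ be $G(Z,\emptyset,\partial Z)$ without the edge $\{w,r_I\}$.

\begin{claim}\label{clm-test}
If $G(Z,S,T)$ is not colorable, then $t(Z)=0$ and $|\partial Z\sm T|\le1$. Moreover, either
\begin{enumerate}[(i)]
\item $T=\partial Z$, and $J$ is critical and exceptional, or
\item $\sigma(Z)=-4$, and $G(Z,S\cup T)$ is colorable.
\end{enumerate}
\end{claim}
\begin{clmproof}
Let $H$ be a critical subgraph. A coloring of a subgraph of $G(Z,S)$ gives a coloring, with $w\in F$, of the corresponding subgraph of $G(Z,S,T)$. So by Lemma~\ref{gap1}(b), $H$ contains everything except possibly the edge $\{w,r_I\}$.

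Suppose $H$ omits this edge. Now $\rho(H)\ge\sigma(Z)+5-1\ge0$, so $H$ is exceptional, and (i) holds. Also $p(H)\ge\sigma(Z)+5\ge1$. If $Z$ had a dense subset $D$, then the partition of $V(H)$ into $D$ and singletons would have potential $p(H)-p(D)+5\ge(1+t(Z))+1\ge3$. So $t(Z)=0$.

Suppose instead that $H$ contains $\{w,r_I\}$. Now $-3\ge\rho(H)=\sigma(Z)+2-(t(H)-t(Z))$, so $\sigma(Z)=-4$ and $t(H)=t(Z)+1$. A coloring of $H$ without the edge $\{w,r_I\}$ must have $w\in I$, so (ii) holds. A largest family of disjoint dense sets in $H$ has a member $D$ containing $w$. Applying~\eqref{eq-split} to $D-w$ gives $-4\le(p_H(D)-5)+\sigma(Z\sm D)$. By~\eqref{eq-min}, we get $Z\subseteq D$. So the family has no other member, and $t(Z)=0$. Finally, $-4=\sigma(Z)=p_H(D)-5-3|\partial Z\sm T|$, so $|\partial Z\sm T|\le1$.
\end{clmproof}

\begin{claim}\label{clm-tree}
For each coloring $\vph$ of $G-Z$ with $S_\vph\ne\partial Z$, a single tree contains $e\sm Z$ for all $e\in\partial Z\sm S_\vph$, and $G(Z,S_\vph,\partial Z\sm S_\vph)$ is not colorable.
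\end{claim}
\begin{clmproof}
Suppose that $e\in\partial Z$ and no class contains $e\sm Z$. We can extend $\vph$ to the extra edge $e\sm Z$, and glue on a coloring of $G(Z,S_\vph)-e$. This colors $G$, a contradiction. So each $e\sm Z$ lies in a class.

Let $C$ be a tree containing some $e\sm Z$, and let $T_C=\{e\in\partial Z:e\sm Z\subseteq C\}$. Any coloring of $G(Z,S_\vph,T_C)$ could be glued to $\vph$, with $w$ standing for $C$, and $r_F$ for the other trees. So none exists, and $|\partial Z\sm T_C|\le1$. If there are two such trees, then $|\partial Z|=2$ and Claim~\ref{clm-test}(ii) holds. But then $p(Z)=\sigma(Z)+6=2$, although $t(Z)=0$.
\end{clmproof}

Some edge meets both $Z$ and $W$, since otherwise colorings of $G-Z$ and $G-W$ combine to color $G$. By Lemma~\ref{gap1}(c), some $\vph$ has $S_\vph\ne\partial Z$. So the two claims give $t(Z)=0$.
\smallskip

\textbf{Case 1: $G(Z,\partial Z)$ is not colorable.}
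Now Claim~\ref{clm-test}(i) holds whenever $S_\vph\neq\partial Z$. So $J$ is critical and exceptional, and each $S_\vph$ is $\emptyset$ or $\partial Z$. Let $A=\bigcup_{e\in\partial Z}(e\sm Z)$. In every coloring of $G-Z$, the set $A$ lies in one class; in particular, it has at most one root. If $|A|=1$, then $J$ is isomorphic to a proper subgraph of $G$, which is impossible. So we can add $A$ as an edge to $G-Z$. The result has a critical subgraph $H$, which contains the edge $A$.

Form a subgraph $H'$ of $G$ from $H$ by replacing the edge $A$ with $Z$ and all edges meeting $Z$. Since $5|Z|-3i(Z)\le-3$, a dense set of $H$ that contains $A$ stays dense when we add $Z$. Hence $\rho(H)\ge\rho(H')\ge-2$, so $H$ is exceptional. Suppose $H'$ has a coloring. Its restriction to $H$ minus the edge $A$ has $A$ inside a class, and contracting that class to $w$ colors $J$. So $H'$ is not colorable. Thus $G=H'$, and $G$ has no root edges.

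Now partition $V$ into $k\ge2$ parts, exactly $j$ of which lie inside $Z$. If $j\ge1$, then $J$ shows that at least $(5(j+1)-2)/3$ crossing edges meet $Z$. Also $H$ shows that at least $(5(k-j)-5)/3$ crossing edges avoid $Z$. The total is at least $(5k-2)/3$. If $j=0$, then $H$ has at least $(5k-2)/3$ crossing edges. If $A$ is among them, then some edge meeting $Z$ also crosses. For otherwise $Z$ splits into two nonempty sets that meet no common edge, and~\eqref{eq-min} gives $\sigma(Z)\le-8$. So $G$ is exceptional, a contradiction.
\smallskip

From now on $G(Z,\partial Z)$ is colorable, and hence so is $J$. Thus $\sigma(Z)=-4$, and $|S_\vph|\le1$ for every $\vph$. Also $p(Z)=3|\partial Z|-4$, so $|\partial Z|\ge3$.
\smallskip

\textbf{Case 2: $S_\vph$ is the same set $S$ for every $\vph$.}
By Lemma~\ref{gap1}(c), no edge of $S$ meets $W$. Let $A=\bigcup_{e\in\partial Z\sm S}(e\sm Z)$. Add to $G-Z$ a vertex $z$, the edge $\{z,r_I\}$, and two copies of the edge $A+z$. Since $A$ always lies in one tree, the result has a critical subgraph $H$. This subgraph contains $z$ and all three of its edges, so $\rho(H)\le-3$.

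Now replace $z$ and its edges by $Z$ and the edges meeting $Z$. Ignoring $t$, each contributes $-4$ to $\rho$. A minimal dense set of $H$ containing $z$ must contain $A$, so it stays dense when we replace $z$ by $Z$. Hence $\rho((V(H)-z)\cup Z)\le-3$, a contradiction.
\smallskip

\textbf{Case 3: $S_\vph$ takes at least two values.}
For $e\in\partial Z$, a coloring of $G(Z,\emptyset)-e$ extends to $G(Z,\emptyset)$ or to $G(Z,\{e\})$, by Lemma~\ref{extend}(a). So $\emptyset$ and $\{e\}$ are not both values. Thus every $S_\vph$ is a singleton. Let $\{e_1\}$ and $\{e_2\}$ be two values, write $A_i=e_i\cap Z$, and let $K=G(Z,\emptyset)-e_1-e_2$.

Consider any coloring of $K$, and let $C$ be the tree containing $r_F$. Since $G(Z,\{e_1\})$ is not colorable, $A_1\subseteq I$ or $A_2\subseteq C$. Symmetrically, $A_2\subseteq I$ or $A_1\subseteq C$. Hence
\begin{equation}\label{eq-link}
A_1\cup A_2\subseteq I\quad\text{or}\quad A_1\cup A_2\subseteq C.
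\end{equation}
If $A_1\cup A_2=\{v\}$, then~\eqref{eq-split} gives $\sigma(Z-v)\ge-3$, contradicting~\eqref{eq-min}. So we can add $A_1\cup A_2$ as an edge to $K$. The result has a critical subgraph $H_1$, which contains the new edge by Lemma~\ref{gap1}(b). That edge stands for two edges of $G$, so~\eqref{eq-split} gives
$$-4\le 5|V(H_1)|-3|E(H_1)|-3+\sigma(Z\sm V(H_1)).$$
As $t(H_1)\le1$, we get $\rho(H_1)\ge-2$. So $H_1$ is exceptional and $p(H_1)\le2$. Now the displayed inequality and~\eqref{eq-min} force $V(H_1)=Z$. Thus $p(Z)=5$ and $|\partial Z|=3$.

Let $e_3$ be the third edge of $\partial Z$, let $A_3=e_3\cap Z$, and let $A=A_1\cup A_2\cup A_3$. Every coloring of $G[Z]$ extends to $K$, and if $A_3\subseteq F$, then we may pair $r_F$ with any vertex of $A_3$. So by~\eqref{eq-link}, every coloring of $G[Z]$ has $A_1\subseteq I$ or has $A$ inside a tree. Thus adding the edges $A$ and $A_1+r_I$ to $G[Z]$ creates a critical subgraph. This subgraph has $\rho\ge5-6-1$, so it is exceptional and omits $A_1+r_I$. We conclude that $A$ lies in one class in every coloring of $G[Z]$.

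Next, contract $Z$ in $G$ to a vertex $z$. The result is not colorable, since each $\vph$ has one set $e_i\sm Z$ inside $I$ and the other two inside a common tree. A critical subgraph $H$ contains $z$ and its three edges. Expanding $z$ to $G[Z]$ gives a subgraph $H'$ of $G$. Since $p(Z)=5$, we have $\rho(H)\ge\rho(H')\ge-2$, so $H$ is exceptional. A coloring of $H'$ would color $H$, by contracting the class of $G[Z]$ that contains $A$. So $G=H'$, and $G$ has no root edges.

Partition $V$ into $k\ge2$ parts, exactly $j$ of which meet $Z$. We show that at least $(5k-2)/3$ edges cross. Since $p(Z)=5$ and $t(Z)=0$, at least $5(j-1)/3$ edges inside $Z$ cross. If $j<k$, then $H$ supplies at least $(5(k-j+1)-2)/3$ more, which suffices. If $j=k$, then one more suffices, so assume that all crossing edges lie inside $Z$. Let $P$ be a part meeting $W$. Since $H$ is exceptional, at least three of its edges meet both $P\cap W$ and the rest of $V(H)$. These can only be edges $e_i$ that are contained in $P$. So $A\subseteq P$, and now $H_1$ supplies $(5k-2)/3$ crossing edges of $G$. Thus $G$ is exceptional, a contradiction.
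\end{proof}

\begin{corollary}\label{gap3}
If $\emptyset\ne W\subsetneq V$, then $\rho(W)\ge2$. If $2\le|W|\le n-2$, then $\rho(W)\ge3$.
\end{corollary}
\begin{proof}
For $|W|=1$, use Lemma~\ref{easy}. Otherwise use $\rho(W)\ge-2-\sigma(V\sm W)$, and recall that $\sigma(\{v\})\le-4$ for every vertex $v$.
\end{proof}

\subsection{Passing to a Quotient}

Among all partitions of $V$ with at least three parts, fix one with maximum potential and, subject to that, with fewest parts. Let $Q$ be the hypergraph whose vertices are the parts and whose edges are the crossing edges. We identify a part of size 1 with its vertex. For $U\subseteq V$, let $\pi U$ be the set of parts meeting $U$, and let $j(U)$ be the number of edges of $Q[\pi U]$ that, as edges of $G$, are not contained in $U$. Counting edges gives
\begin{equation}\label{eq-quot}
p(U)=p_Q(\pi U)+3j(U)+\sum_{Z\in\pi U}\bigl(p(U\cap Z)-5\bigr).
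\end{equation}
A part $Z$ is \emph{ordinary} if $p(Z)=5$ and $t(Z)=0$. It is \emph{special} if $p(Z)=4$ and $Z$ has a unique minimal dense subset, which we denote by $D_Z$. Let $s$ be the number of special parts, and let $m=m(V)$.

\begin{lemma}\label{parts}
The partition has the following properties.
\begin{enumerate}[(a)]
\item Each part $Z$ is ordinary or special, and $p(Z')\ge p(Z)$ for all nonempty $Z'\subseteq Z$. If $|Z|\ge2$, then $Z$ meets no root edge, and its degree $d_Q(Z)$ is at least 4 if $Z$ is ordinary and at least 3 if $Z$ is special.
\item We have $-2\le\rho(V)\le p(Q)-2s-3m$, and the second inequality is an equality if $t(V)=s$. Either $p(Q)\ge3$ or $(p(Q),s,m)=(2,0,1)$.
\item Suppose $X\subsetneq V(Q)$, with $|X|\ge2$ and $p_Q(X)\le5$. Then $X=V(Q)-w^*$ and $p_Q(X)=p(Q)+1$, where $w^*$ is a vertex of degree 3 in $G$, and $\{w^*,r_I\}$ is the only root edge of $G$.
\end{enumerate}
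\end{lemma}
\begin{proof}
(a) Splitting $Z$ into $Z'$ and singletons adds $p(Z)-p(Z')$ to the potential of the partition. So $p(Z')\ge p(Z)$, and in particular $p(Z)\le5$. Singletons are ordinary, so let $|Z|\ge2$. By Corollary~\ref{gap3}, $\rho(Z)\ge3$. So $m(Z)=0$, and $(p(Z),t(Z))$ is $(5,0)$ or $(4,1)$. In the latter case, two minimal dense subsets would intersect, and their union would have $p\le4+4-5<p(Z)$. The degree bounds follow from $\rho(Z)-3d_Q(Z)=\sigma(Z)\le-5$.

(b) The first statement holds because $p(V)=p(Q)-s$ and $t(V)\ge s$. Suppose $p(Q)\le2$. Now $t(V)\ge1$, so $-2\le p(Q)-s-3m-1$. If $m\ge1$, then this forces $(p(Q),s,m)=(2,0,1)$. So let $m=0$. Since $G$ is not exceptional, some partition with at least two parts has potential at least 3. By our choice of $Q$, it has exactly two parts, and so at most two crossing edges. Neither part is a singleton, so each part $Z$ has $\sigma(Z)\ge\rho(Z)-6\ge-3$. This contradicts Lemma~\ref{gap2}.

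(c) If $X$ omits at least two parts, then merging the parts in $X$ contradicts our choice of partition. So $X$ omits a single part $w^*$, and $p_Q(X)=p(Q)-5+3d_Q(w^*)$. As $p(Q)\ge2$, we get $d_Q(w^*)\le2$. So $w^*$ is a vertex of degree 3 in a root edge, $d_Q(w^*)=2$, and $p(Q)\le4$. Now $V$ is dense, so $-2\le4-3m-1$, and $m=1$. The root is $r_I$, since a lone edge containing $r_F$ can be added to any coloring.
\end{proof}

If the situation in (c) occurs, then let $Q^*=Q-w^*$. Otherwise, let $Q^*=Q$. Thus $p(Q^*)\ge3$, unless $Q^*=Q$ and $(p(Q),s,m)=(2,0,1)$.

Call a set $U\subseteq V$ \emph{spread} if it meets at least two parts, $p(U)\le5$, and no set $U\cap Z$ with $Z\in V(Q)$ is dense. For such a set, \eqref{eq-quot} gives $p_Q(\pi U)+3j(U)\le p(U)$. So $\pi U$ is $V(Q)$ or $V(Q^*)$. If also $p(U)\le4$ or $p_Q(\pi U)\ge3$, then $j(U)=0$, and so $U$ contains every edge of $Q^*$.

Let $N$ be the set of vertices that lie in no $D_Z$.

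\begin{lemma}\label{avoid}
If $U\subseteq V$ meets an edge of $Q^*$ and $t(V\sm U)=t(V)$, then $t(V)=s$, $U\subseteq N$, and $t(N)=0$.
\end{lemma}
\begin{proof}
Take $t(V)$ disjoint minimal dense sets avoiding $U$. If one of them met two parts, then it would be spread and would contain every edge of $Q^*$, so it would meet $U$. Thus each of them is some $D_Z$. Since $t(V)\ge s$, every $D_Z$ occurs, and the lemma follows.
\end{proof}

\begin{lemma}\label{graph}
Every edge meets at most two parts. That is, $Q$ is a multigraph.
\end{lemma}
\begin{proof}
Suppose that an edge $e$ meets at least three parts.
\smallskip

\textbf{Case 1: $w^*$ exists and $w^*\in e$.}
Let $e'$ be the other edge of $Q$ at $w^*$, and let $A=(e\cup e')-w^*$. Every coloring of $G-w^*$ has $A$ inside one tree, since otherwise it extends with $w^*\in F$. Choose $a,a'\in A$ in different parts, and form $G'$ from $G$ by replacing $e,e'$ with $\{w^*,a\},\{w^*,a'\}$. Now $G'$ is smaller than $G$ and is not colorable. A critical subgraph $H$ contains $w^*$ and its three edges. With $X=V(H)-w^*$, we get
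$$-3\ge\rho(H)\ge\rho(X)-4-\bigl(t_{G'}(X+w^*)-t(X)\bigr).$$
By Corollary~\ref{gap3}, we have $X=V-w^*$, $\rho(X)=2$, and $t(G')=t(X)+1$. Since $\rho(V)\ge-2$, also $t(V)=t(X)$.

A largest family of disjoint minimal dense sets in $G'$ thus has a member $U+w^*$, where $a,a'\in U\subseteq X$, $p(U)\le5$, and $t(V\sm U)=t(V)$. The last equality gives $t(U)=0$. So $U$ is spread, and it contains every edge of $Q^*$, because $p(Q^*)\ge3$. By Lemma~\ref{avoid}, $U\subseteq N$ and $t(N)=0$. As $a$ and $a'$ vary, the sets $U$ cover $A$ and have a common vertex. By submodularity, their union has $p\le5$. Adding $w^*$ gives a dense subset of $N$, a contradiction.
\smallskip

\textbf{Case 2: $e$ is an edge of $Q^*$.}
For $a\in e$, form $G_a$ by replacing $e$ with $e-a$. Let $H_a$ be a critical subgraph of $G_a$; it contains the edge $e-a$.

Suppose $H_a$ is exceptional, and let $X=\pi V(H_a)$. The partition of $V(H_a)$ induced by $X$ has potential at most 2, so $p_Q(X)\le5$, even without counting $e$. Hence $X\supseteq V(Q^*)$. So we may count $e$ as well, and $p_Q(X)\le2$. Thus $p(Q)=2$.

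Suppose instead that $\rho(H_a)\le-3$. Now $\rho(V(H_a))\le1$, so $V(H_a)=V$. It follows that $\rho(V)=-2$ and $t(G_a)=t(V)+1$. A largest family of disjoint dense sets in $G_a$ has a member $X_a$ that is not dense in $G$. So $e-a\subseteq X_a$, $a\notin X_a$, $p(X_a)\le7$, and $t(V\sm X_a)=t(V)$. By Lemmas~\ref{avoid} and~\ref{parts}(b),
\begin{equation}\label{eq-tight}
X_a\subseteq N,\qquad t(N)=0,\qquad t(V)=s,\qquad p(Q)=2s+3m-2\ge3.
\end{equation}

If every $H_a$ is exceptional, then $m=1$. Color $G$ minus its root edge. Since $|e|\ge3$, this also colors some $G_a$ minus its root edge, a contradiction. So~\eqref{eq-tight} holds for some $a$. Hence $p(Q)\ge3$, and~\eqref{eq-tight} holds for every $a\in e$.

Let $p'$ denote $p$ computed in $G-e$. Nonempty subsets of $N$ have $p'\ge5$, and those containing $e$ have $p'\ge8$. Take the sets $X_a$ for three vertices $a\in e$. Add to each set all ordinary parts that it meets, and call the results $X_1,X_2,X_3$. By submodularity, $p'(X_i)\le7$. Let $Y_i$ be the intersection of the two sets other than $X_i$, let $C=X_1\cap X_2\cap X_3$, and let $U=Y_1\cup Y_2\cup Y_3$. Note that $e\subseteq U$, and that $5\le p'(Y_i)\le7+7-8$. Inclusion--exclusion gives
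$$8\le p'(X_1\cup X_2\cup X_3)\le21-\sum_i p'(Y_i)+p'(C),\qquad 8\le p'(U)\le\sum_i p'(Y_i)-2p'(C).$$
The first chain shows that $C\ne\emptyset$, so the second holds with equality. That is, $p'(C)=5$, $p'(Y_i)=6$, and $p(U)=5$, and each edge inside $U$ other than $e$ lies inside some $Y_i$.

Now $U$ is spread, so $p(Q)\le5$ and $j(U)=0$. If $s=0$, then~\eqref{eq-tight} gives $p(V)=p(Q)=4$, although $t(V)=0$. So there is a special part $Z$. By~\eqref{eq-quot}, $p(U\cap Z)\le7$. Let $R=Z\sm U$, which contains $D_Z$. If every edge meeting $R$ lies inside $Z$, then $\sigma(R)=p(Z)-p(U\cap Z)-1\ge-4$, contradicting Lemma~\ref{gap2}. So some edge of $Q$ meets $R$. Since $j(U)=0$, the vertex $w^*$ exists, lies in this edge, and is not in $U$. Therefore $m=1$ and $p(Q)=2s+1\le4$. So $s=1$, $p(Q^*)=4$, and $p(U\cap Z)=6$.

Let $C_i=C\cup(Y_i\cap Z)$. We claim that $p'(C_i)=5$ for at least two indices $i$. If $Z$ meets $C$, then
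$$\sum_ip'(C_i)-10=p'(C\cup(U\cap Z))\le5+6-5,$$
and the claim follows. Otherwise $\sum_ip'(Y_i\cap Z)=6$, so $Z$ meets only one $Y_i$, and again the claim follows.

For such an index, let $P_i=Y_i\sm C_i$, which is a nonempty union of ordinary parts. Each edge meeting $P_i$ lies inside $Y_i$, equals $e$, or contains $w^*$. If none contains $w^*$, then $\sigma(P_i)\ge6-5-3$, contradicting Lemma~\ref{gap1}. So $R$ and two of the sets $P_i$ each meet an edge at $w^*$. But by Case 1, the edges at $w^*$ reach at most two other parts. This contradiction proves the lemma.
\end{proof}

\subsection{Reducible Configurations}

Consider the parts that consist of one vertex of degree 3 in $G$. Let $L_0$ be the set of those in a root edge, and let $L$ be the set of the others. From now on, adjacency refers to $Q$.

\begin{lemma}\label{rootlow}
No vertex of $L_0$ has a neighbor in $L\cup L_0$. No vertex of $L$ is incident with parallel edges of $Q$, and $Q[L]$ has no triangle.
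\end{lemma}
\begin{proof}
Suppose $w\in L_0$ has edges $\{w,r\}$, $\{w,b\}$, and $e$, where $r$ is a root and $b\in L\cup L_0$. Choose $a\in e-w$. If $a=b$ or $a$ is in a root edge, then $e=\{w,a\}$ and $\rho(\{w,a\})\le1$, which is impossible. So we can identify $a$ with $r$ in $G-w$. By Lemma~\ref{extend}, the result has a critical subgraph $H$, and $b\notin V(H)$. Some edge of $H$ came from an edge containing $a$, and this is a root edge of $H$. So $\rho(H)\le-3$ and $\rho(V(H)+a)\le2$. Since $V(H)+a$ omits $w$ and $b$, this contradicts Corollary~\ref{gap3}.

Suppose parallel edges join $x\in L$ to a part $Z$. By Lemma~\ref{parts}(c), $V(Q)=\{x,Z,w^*\}$ and $p(Q^*)\ge3$. So the third edge at $x$ goes to $w^*\in L_0$, a contradiction.

A triangle in $Q[L]$ has $\sigma=-3$, so Lemma~\ref{gap2} gives $n=4$. But then $G=K_4$, which is exceptional.
\end{proof}

A subgraph of $Q$ is \emph{loose} if each of its subgraphs with at least two vertices has $p\ge6$. By Lemma~\ref{parts}(c), every subgraph that omits two vertices of $Q$ is loose. If $p(Q^*)\ge3$, then so is every proper subgraph of $Q^*$. A loose subgraph with $p=6$ has minimum degree at least 2, since deleting a vertex of smaller degree would leave $p\le4$.

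An \emph{arc} is an ordered pair $(x,y)$ of adjacent vertices of $L$ such that $y$ has another neighbor $y'\in L$. Let $b(x,y)$ consist of the two edges at $x$ other than $xy$.

\begin{lemma}\label{arc}
For each arc $(x,y)$, there is a subgraph $Y_{xy}$ of $Q-L_0$ such that
\begin{enumerate}[(i)]
\item $Y_{xy}$ contains $b(x,y)$, omits $y$ and $y'$, and has $p(Y_{xy})=6$;
\item every proper subgraph of $Y_{xy}$ that contains $b(x,y)$ has $p\ge9$; and
\item every vertex of $Y_{xy}$ that is not on an edge of $b(x,y)$ has degree at least 3 in $Y_{xy}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (iii) follows from (i) and (ii), by deleting the vertex. Together with Lemma~\ref{rootlow}, it implies that $Y_{xy}$ avoids $L_0$. So we need only (i) and (ii).

Let the edges $e_1,e_2$ of $b(x,y)$ lead to parts $Z_1,Z_2$. By Lemma~\ref{rootlow}, the parts $Z_1,Z_2,y,y'$ are distinct. If $Z_1$ and $Z_2$ are adjacent, then we take a triangle on $x,Z_1,Z_2$. Otherwise, choose $a_i\in e_i-x$, and identify $a_1$ and $a_2$ in $G-x$ to a vertex $z$. By Lemma~\ref{extend}, the result has a critical subgraph $H$. It contains $z$. Since its degrees are at least 3, it omits $y$, and hence also $y'$.

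Let $X=(V(H)-z)\cup\{a_1,a_2\}$. Since $t(X)\ge t(H)-1$, we have $\rho(X)\le\rho(H)+6$. Adding $Z_1$ and $Z_2$ to $X$ does not raise $\rho$, by Lemma~\ref{parts}(a) and submodularity. Then adding $x$ lowers $\rho$ by at least 1. The resulting set omits $y$ and $y'$, so Corollary~\ref{gap3} gives $3\le\rho(H)+5$. Hence $H$ is exceptional.

If $X\subseteq Z_1\cup Z_2$, then $p(H)\ge p(X\cap Z_1)+p(X\cap Z_2)-5\ge3$, which is false. So our partition of $V$, with $Z_1$ and $Z_2$ merged, induces a partition $\mathcal P$ of $V(H)$ with at least two parts. Let $Y$ have vertex set $\pi X+x$, and let its edges be $e_1$, $e_2$, and the edges of $Q$ that correspond to edges of $H$ crossing $\mathcal P$. Now $p(Y)$ exceeds the potential of $\mathcal P$ by 4, so $p(Y)\le6$. As $Y$ is loose, (i) holds.

Property (ii) is clear for spanning subgraphs. So let $Y'$ be a proper induced subgraph of $Y$ containing $e_1$ and $e_2$. Merge the parts of $\mathcal P$ that correspond to $V(Y')-x$. The new partition has at least two parts, and its potential is $p(Y)-p(Y')+5$. This is at most 2, so $p(Y')\ge9$.
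\end{proof}

\begin{lemma}\label{forest}
$Q[L]$ is a forest.
\end{lemma}
\begin{proof}
Let $C$ be a shortest cycle in $Q[L]$, with length $k\ge4$. Let $u,x,y$ be consecutive on $C$, and let $Z$ be the neighbor of $x$ off $C$. Walk along $C$ from $y$ away from $x$. By Lemma~\ref{arc}(iii), no vertex before $u$ lies in $Y_{xy}$. So $u$ has degree at most 2 in $Y_{xy}$, and $p(Y_{xy}-x-u)\le5$. Since $Y_{xy}$ is loose, it is a triangle on $u,x,Z$. So all vertices of $C$ are adjacent to $Z$, and $p_Q(V(C)+Z)=5-k\le1$. This contradicts Lemma~\ref{parts}.
\end{proof}

\begin{lemma}\label{uncross}
Let $Y$ and $Y'$ be subgraphs of $Q$ that share an edge, with $p(Y)=p(Y')=6$ and with $Y\cup Y'$ loose. Then $p(Y\cup Y')=6$. If $Y'=Y_{xy}$ and $Y$ contains an edge of $b(x,y)$, then $Y_{xy}\subseteq Y$.
\end{lemma}
\begin{proof}
The union and the intersection each have $p\ge6$, and these values sum to 12. So both equal 6. In the second statement, $x$ therefore has degree 2 in $Y\cap Y_{xy}$. So this intersection contains $b(x,y)$, and it equals $Y_{xy}$ by Lemma~\ref{arc}(ii).
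\end{proof}

Let $f$ be an edge of a component $T$ of $Q[L]$. If $x\in V(T)$ is not an end of $f$, and $y$ is the next vertex on the path from $x$ to $f$, then $(x,y)$ is an arc. We say that it \emph{points to $f$}.

\begin{lemma}\label{sink}
There is a loose subgraph $Q^-$ of $Q$ with the following property. Each component $T$ of $Q[L]$ with at least two vertices has an edge $f_T$ such that $Y_{xy}\subseteq Q^-$ for every arc $(x,y)$ pointing to $f_T$.
\end{lemma}
\begin{proof}
First suppose that $p(Q^*)=2$, so $Q^*=Q$, $s=0$, and $m=1$. Let $w$ be the vertex in the root edge, and let $Q^-=Q-w$, which is loose. Suppose that some $Y_{xy}$ contains $w$, and let $Z$ be the union of the parts outside $Y_{xy}$. By~\eqref{eq-quot}, $t(Z)=0$. So $\sigma(Z)=p(V)-p(V\sm Z)\ge2-6$, contradicting Lemma~\ref{gap2}. Thus any choice of the edges $f_T$ works.

Now suppose that $p(Q^*)\ge3$. Fix an edge $q$ of $Q^*$, and let $Q^-=Q^*-q$. Call an arc $(x,y)$ \emph{bad} if $Y_{xy}$ contains $q$.

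If $(u,x)$ and $(x,y)$ are arcs with $u\ne y$, then $Y_{ux}\subseteq Y_{xy}$. Indeed, both subgraphs omit $y$ and $y'$, by Lemmas~\ref{arc} and~\ref{forest}, so their union is loose. Since $u$ has degree at least 2 in $Y_{xy}$, Lemma~\ref{uncross} applies. So if $(u,x)$ is bad, then so is $(x,y)$.

If $T$ has no bad arc, then choose $f_T$ arbitrarily. Otherwise, choose a bad arc $(x,y)$ so that the component of $T-xy$ containing $x$ is smallest, and let $f_T=xy$. No arc pointing to $f_T$ from the side of $x$ is bad. If one from the side of $y$ is bad, then so is some arc $(x',y)$ with $x'\ne x$. Now $Y_{xy}\cap Y_{x'y}$ is loose and contains $q$, so $p(Y_{xy}\cup Y_{x'y})\le6$. Adding $y$ and the edges $xy$ and $x'y$ gives a subgraph of $Q^*$ with $p\le5$. It omits the third edge at $y$, which belongs to $Q^*$ by Lemma~\ref{rootlow}. So it is loose, a contradiction.
\end{proof}

\subsection{Discharging}

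Let $B=V(Q)\sm L$. For each arc $(x,y)$ pointing to some $f_T$, write $b_x=b(x,y)$ and $Y_x=Y_{xy}$. We partition $E(Q)$ into \emph{bundles}, with charges as follows.
\begin{itemize}
\item An edge with both ends in $B$ is a bundle with charge 2.
\item The three edges at an isolated vertex of $Q[L]$ form a bundle with charge 1.
\item The five edges incident with the ends of an edge $f_T$ form a bundle with charge 0.
\item Each pair $b_x$ is a bundle with charge $-1$.
\end{itemize}
If the edge set of a subgraph $Y$ is a union of bundles, then let $\ch(Y)$ be their total charge. A bundle with $k$ edges has charge congruent to $-3k$ modulo 5. Hence
\begin{equation}\label{eq-mod}
\ch(Y)\equiv p(Y)\pmod5.
\end{equation}

\begin{lemma}\label{charge}
$\ch(Q)\ge4|L_0|$.
\end{lemma}
\begin{proof}
We first show that each $Y_x$ is a union of bundles. No isolated vertex of $Q[L]$, and no end of an edge $f_T$, lies on an edge of $b_x$. So Lemma~\ref{arc}(iii) handles the bundles with three or five edges. If $Y_x$ contains an edge of $b_u$, with $u\ne x$, then $Y_u\subseteq Y_x$, by Lemmas~\ref{uncross} and~\ref{sink}. This inclusion is strict. Indeed, the third edge at $u$ is not in $Y_u$, but it belongs to $b_x$ or else lies in $Y_x$ by Lemma~\ref{arc}(iii).

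Call a subgraph of $Q^-$ a \emph{patch} if it is a union of bundles, has $p=6$, and has positive charge. List the subgraphs $Y_x$ in nondecreasing order of number of edges. We show by induction that the union of each initial segment is an edge-disjoint union of patches. To add $Y_x$, unite it with all current patches that share an edge with it, and call the result $Y$. By Lemma~\ref{uncross}, $p(Y)=6$. By the previous paragraph, each negative bundle of $Y_x$ other than $b_x$ already lies in one of these patches. So $\ch(Y)\ge-1$. Now~\eqref{eq-mod} gives $\ch(Y)\ge1$, so $Y$ is a patch.

In the end the patches contain all negative bundles, and they avoid $L_0$. By Lemma~\ref{rootlow}, the edges of $Q$ at $L_0$ form $2|L_0|$ further bundles, each with charge 2.
\end{proof}

\begin{lemma}
The counterexample $G$ does not exist. So Theorem~\ref{tech} and the Main Theorem hold.
\end{lemma}
\begin{proof}
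A component $T$ of $Q[L]$ sends $|V(T)|+2$ edges to $B$, and its bundles have total charge $2-|V(T)|$. So $\ch(Q)=\sum_{Z\in B}d_Q(Z)-2|L|$, and
$$4p(Q)=\sum_{Z\in V(Q)}\bigl(20-6d_Q(Z)\bigr)=\sum_{Z\in B}\bigl(20-5d_Q(Z)\bigr)-\ch(Q).$$
In the last sum, each vertex of $L_0$ contributes 10. Each other vertex in a root edge, and each special part, contributes at most 5. By Lemma~\ref{parts}(a), all remaining parts contribute at most 0. So Lemma~\ref{charge} gives
$$4p(Q)\le5s+6m.$$
By Lemma~\ref{parts}(b), $p(Q)\ge2s+3m-2$, and hence $3s+6m\le8$. Either $m=0$ and $s\le2$, which gives $p(Q)\le2$, or else $m=1$ and $s=0$, which gives $p(Q)\le1$. Both contradict Lemma~\ref{parts}(b).
\end{proof}

\end{document}
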